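\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Corol}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{Rem}{Remark}

\newcommand{\GG}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\Df}{\mathcal D_{\mathrm f}}
\newcommand{\Dv}{\mathcal D_{\mathrm v}}
\newcommand{\TT}{\mathcal T}
\newcommand{\sP}{\#\mathrm P}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rk}{rk}

\title[A dichotomy for Greene's rational function]{Determinants, crossings and a dichotomy for Greene's rational function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greene's rational function of a poset is the sum of $\prod (x_{w_i}-x_{w_{i+1}})^{-1}$ over its linear extensions $w$. Greene evaluated it for strongly planar posets. Boussicault and F\'eray gave an algorithm and a formula for all posets, both of exponential size in general. We determine how far efficient evaluation extends. The numerator is a determinant whenever the Hasse diagram is a planar graph, but it is $\sP$-hard to evaluate as soon as one crossing is allowed. More generally, on every minor-closed class of graphs the evaluation is either polynomial or $\sP$-hard, and three explicit families of graphs account for all the hard cases.
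\end{abstract}

\maketitle

\section{Introduction}

For a word $w=w_1\ldots w_n$ with distinct letters, set
$$\psi_w=\frac1{(x_{w_1}-x_{w_2})(x_{w_2}-x_{w_3})\cdots(x_{w_{n-1}}-x_{w_n})}.$$
\emph{Greene's function} $\Psi_{\mathcal P}$ of a finite poset $\mathcal P$ is the sum of $\psi_w$ over the linear extensions of $\mathcal P$. This sum may have exponentially many terms, and yet it sometimes collapses to a short formula. The subject of this paper is the following question: for which Hasse diagrams can $\Psi_{\mathcal P}$ be evaluated in polynomial time?

\subsection{Background}

Greene \cite{Gr} met this function while proving the Murnaghan--Nakayama rule. He showed that it is a product of linear forms and their inverses when $\mathcal P$ is connected and \emph{strongly planar}, which means that its Hasse diagram has an order-preserving planar drawing even after a least and a greatest element are added. Most posets whose Hasse diagram is a planar graph do not satisfy this condition.

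Boussicault and F\'eray \cite{BF} treated arbitrary posets. They computed the numerator of $\Psi_{\mathcal P}$ by an induction on cycles, wrote it as a sum over certain spanning trees of a map, and proved that it factorizes along a disconnecting chain. With Lascoux and Reiner, they identified $\Psi_{\mathcal P}$ with the Laplace transform of the root cone \cite{BFLR}. M\'esz\'aros \cite{Me} obtained further formulas from dissections of root polytopes. These general formulas have exponentially many terms. We know of no earlier result on the complexity of $\Psi_{\mathcal P}$ near the planar case.

The natural model for our question is the counting of perfect matchings. That problem is polynomial on planar graphs \cite{Kas}, on every fixed surface \cite{GL}, and on graphs excluding a minor with one crossing \cite{Cu}. Thilikos and Wiederrecht \cite{TW} classified its complexity on all minor-closed classes. We obtain such a classification for Greene's function, with a quite different boundary.

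\subsection{Main results}

\subsubsection{A determinant for planar graphs}
If the Hasse diagram is a connected planar graph, the numerator of $\Psi_{\mathcal P}$ is the determinant of a matrix of linear forms, indexed by the bounded faces (Theorem \ref{th:det}). In a strongly planar drawing this matrix is triangular, and Greene's formula follows. This gives one answer to the question of \cite[\S1.3.1]{BF} on linking the map structure with the order.

The determinant is close to known results. It is a weighted form of the correspondence between root polytopes of plane graphs and arborescences of their duals, due to K\'alm\'an and Murakami \cite{KM} for bipartite graphs and extended by T\'othm\'er\'esz \cite{To}. We give a short direct proof, which also yields a formula for a planar graph with one more edge.

\subsubsection{One crossing is enough for hardness}
Evaluating $\Psi_{\mathcal P}$ is $\sP$-hard for Hasse diagrams that can be drawn with a single crossing (Theorem \ref{th:cross}). The same holds for the volume of the root polytope of a graded poset (Corollary \ref{cor:vol}).

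\subsubsection{The dichotomy}
To \emph{duplicate} a vertex is to add a new vertex with the same neighbours. We define three families of simple undirected graphs.
\begin{itemize}
\item $\CC$ consists of the graphs that can be drawn in the plane with at most one crossing.
\item $\Df$ consists of the graphs obtained from a plane graph by duplicating pairwise non-adjacent vertices of degree $3$ that all lie on one face.
\item $\Dv$ consists of the graphs obtained from a plane graph by duplicating pairwise non-adjacent vertices of degree $3$ that are all adjacent to one vertex.
\end{itemize}

\begin{Th}\label{th:main}
Let $\GG$ be a minor-closed class of graphs. Consider the problem of evaluating $\Psi_{\mathcal P}$ at a given rational point with distinct coordinates, for posets whose Hasse diagram belongs to $\GG$.
\begin{enumerate}
\item If $\CC\subset\GG$, or $\Df\subset\GG$, or $\Dv\subset\GG$, the problem is $\sP$-hard.
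\item In every other case it can be solved in polynomial time.
\end{enumerate}
\end{Th}

For example, the problem is hard on every closed surface other than the sphere, since each of them carries all graphs of $\CC$. It is polynomial on graphs with no $K_{3,3}$ minor, since $K_{3,3}$ belongs to all three families. It is hard on graphs with no $K_5$ minor, since the graphs of $\Df$ are subgraphs of planar graphs glued along triangles.

\subsection{Open problems}

\subsubsection{Posets of height one}
Corollary \ref{cor:vol} uses graded posets of unbounded height. Is the volume of the root polytope still hard to compute for posets of height one with a single crossing?

\subsubsection{Other root systems}
Greene's sum makes sense for a union of Weyl chambers of any type. Which cones play the role of planar graphs in types $B$ and $D$?

\subsection{Outline of the paper}
Section \ref{s:def} fixes notation and proves an identity on linear extensions. Section \ref{s:planar} contains the determinant and a gluing rule.

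The first part of Theorem \ref{th:main} is proved in Section \ref{s:cross} for $\CC$, and in Section \ref{s:twin} for $\Df$ and $\Dv$.

Section \ref{s:algo} gives the algorithm for the second part. It relies on a structural proposition, proved in Section \ref{s:struct}.

\section{Rational functions on graphs}\label{s:def}

As in \cite{BF}, it is more convenient to work with graphs than with posets.

\subsection{Definitions and notation}
Our graphs are finite and directed. They may have parallel edges but no loops. An edge $e$ goes from $\alpha(e)$ to $\omega(e)$, and we put $X_e=x_{\alpha(e)}-x_{\omega(e)}$. A \emph{circuit} is a simple directed cycle. The graph $G+st$ is $G$ with a new edge from $s$ to $t$. Planarity, connectivity, minors and membership in a class refer to the underlying simple undirected graph.

A linear extension of $G=(V,E)$ is an ordering of $V$ in which $\alpha(e)$ precedes $\omega(e)$ for every edge $e$. We write $\Psi(G)$ for the sum of $\psi_w$ over the linear extensions, and
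$$N(G)=\Psi(G)\prod_{e\in E}X_e .$$
By \cite[\S4.2]{BF}, $N(G)$ is a polynomial with integer coefficients, homogeneous of degree $|E|-|V|+1$. It is zero if $G$ is disconnected.

All reductions below are polynomial-time Turing reductions.

\begin{Lem}\label{lem:equiv}
Evaluating $N(G)$ for $G\in\GG$ at arbitrary rational points reduces to the problem of Theorem \ref{th:main}.
\end{Lem}

\begin{proof}
If $G$ has a circuit, then $N(G)=0$. Otherwise $G$ defines a poset $\mathcal P$ whose Hasse diagram is a subgraph of $G$, and $\Psi(G)=\Psi_{\mathcal P}$. On the line $x+\tau(1,2,\ldots,n)$, all but at most $n^2$ points have distinct coordinates. We evaluate $N(G)$ at $|E|+1$ such points and interpolate.
\end{proof}

\subsection{Cutting a linear extension}

\begin{Lem}\label{lem:cut}
For distinct vertices $s,t$ of a graph $G$,
$$N(G+st)=\sum_I N(G[I])\,N(G[V\setminus I])\prod_{e\in E,\ e:\,I\to V\setminus I}X_e,$$
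where $I$ runs over the subsets of $V$ that contain $s$, avoid $t$, and receive no edge from $V\setminus I$.
\end{Lem}

\begin{proof}
If $s$ precedes $t$ in $w$, then $x_s-x_t$ is the sum of the differences $x_{w_i}-x_{w_{i+1}}$ located between them. Hence
$$(x_s-x_t)\,\psi_w=\sum_{w=w'w'',\ s\in w',\ t\in w''}\psi_{w'}\psi_{w''}.$$
Sum over the linear extensions of $G+st$, and group the terms by the set $I$ of letters of $w'$. Then multiply by $\prod_{e\in E}X_e$.
\end{proof}

\section{Planar graphs}\label{s:planar}

\subsection{The determinant}
Let $G$ be a connected plane graph. Its dual $D$ has one vertex for each face of $G$, and one arc $e^*$ for each edge $e$. The arc $e^*$ crosses $e$ with $\alpha(e)$ on its left, and it may be a loop.

Give $e^*$ the weight $c(e^*)=X_e$. Since the $X_e$ telescope around each face, these weights form a \emph{circulation}: at each vertex of $D$, the incoming and outgoing weights have the same sum. Conversely, every circulation on $D$ comes from some point $x$.

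The \emph{Laplacian} $L$ is the matrix of the bilinear form
$$\sum_{a:\,f\to g}c(a)\,\xi_f(\zeta_f-\zeta_g),$$
summed over the arcs of $D$. Its rows and its columns sum to zero.

More generally, give the arcs of $D$ arbitrary weights $c$. Let $M$ be a matrix with arbitrary diagonal, whose entry $(f,g)$ for $f\neq g$ is minus the total weight of the arcs $f\to g$. For a directed path or a circuit $\gamma$, let $c(\gamma)$ be the product of its weights. Let $M^\gamma$ be $M$ with the rows and columns of the vertices of $\gamma$ erased. The expansion of a cofactor over permutations gives
\begin{equation}\label{eq:adj}
(\adj M)_{fg}=\sum_{\pi}c(\pi)\det M^\pi,
\end{equation}
where $\pi$ runs over the simple directed paths from $f$ to $g$. For two vertices $s,t$ of $G$, we define
$$\Theta_{st}(M)=\sum_\gamma c(\gamma)\det M^\gamma,$$
where $\gamma$ runs over the circuits of $D$ that have $s$ on their left and $t$ on their right.

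\begin{Th}\label{th:det}
Let $G$ be a connected plane graph.
\begin{enumerate}
\item For every face $r$, one has $N(G)=\det L^r$.
\item For all distinct vertices $s,t$, one has $N(G+st)=\Theta_{st}(L)$.
\end{enumerate}
\end{Th}

\begin{example}
Let $a_1,a_2$ be minimal elements, each covered by $b_1,b_2,b_3$. This poset is not strongly planar. Writing vertices for their variables, we find
$$N=\det\begin{pmatrix}a_1+a_2-b_1-b_2&b_2-a_1\\ b_2-a_2&a_1+a_2-b_2-b_3\end{pmatrix}.$$
\end{example}

\begin{Rem}
In a strongly planar drawing, each bounded face lies between two chains, and all dual arcs cross the chains in the same direction. If $r$ is the outer face, $L^r$ is therefore triangular. The diagonal entry of a face is $x_{\min}-x_{\max}$, for the least and greatest vertices of that face. This is Greene's theorem.
\end{Rem}

\begin{proof}[Proof of Theorem \ref{th:det}]
We prove (1) by induction on the number of edges. It is trivial if there are none.

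Consider a proper non-empty subset $I$ of $V$ that receives no edge from $V\setminus I$, and such that $G[I]$ and $G[V\setminus I]$ are connected. By planar duality, these subsets correspond to the circuits $\gamma$ of $D$. The set $I$ lies on the left of $\gamma$, and the arcs of $\gamma$ are dual to the edges leaving $I$.

The faces of $G$ strictly to the left of $\gamma$ are all the faces of $G[I]$ but one, and likewise on the right. So $L^\gamma$ is block diagonal, and its blocks are Laplacians of $G[I]$ and $G[V\setminus I]$ with one face erased. By induction,
\begin{equation}\label{eq:block}
N(G[I])\,N(G[V\setminus I])=\det L^\gamma .
\end{equation}

Choose an edge $e$, with $e^*:g\to f$, and apply Lemma \ref{lem:cut} to $G\setminus e$, $s=\alpha(e)$ and $t=\omega(e)$. Terms with a disconnected side vanish. The others correspond to the circuits through $e^*$, that is, to the simple paths from $f$ to $g$. By \eqref{eq:adj} and \eqref{eq:block}, we get $N(G)=(\adj L)_{fg}$. All entries of $\adj L$ are equal, because the rows and columns of $L$ sum to zero. This proves (1).

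Part (2) follows from \eqref{eq:block} and Lemma \ref{lem:cut} applied to $G$ itself.
\end{proof}

\subsection{Gluing}
A \emph{weight} on a non-empty set $T\subset V$ is a map $\lambda_T$ from the orderings of $T$ to $\mathbb Q$. A family of weights defines the \emph{weighted sum}
$$\sum_z\psi_z\prod_T\lambda_T(z|_T),$$
where $z$ runs over all orderings of $V$ and $z|_T$ is the subword on $T$. The function $\Psi(G)$ is the case in which each edge carries the indicator of its orientation. The next statement is a form of the chain factorization \cite[Theorem 7.1]{BF}.

\begin{Prop}\label{prop:glue}
Let $V=V_1\cup V_2$, with $S=V_1\cap V_2\neq\emptyset$. Suppose the weights are divided into two parts, carried by subsets of $V_1$ and of $V_2$ respectively. The weighted sum does not change if we erase $V_2\setminus S$ and replace the second part by the single weight
$$\lambda_S(w)=\psi_w^{-1}\sum_{v|_S=w}\psi_v\prod_{T\text{ in the second part}}\lambda_T(v|_T),$$
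where $v$ runs over the orderings of $V_2$.
\end{Prop}

\begin{proof}
Fix orderings $u$ of $V_1$ and $v$ of $V_2$ that induce the same word $w$ on $S$. It suffices to show that the words $z$ inducing $u$ and $v$ satisfy $\sum\psi_z=\psi_u\psi_v/\psi_w$.

These words are the linear extensions of the union of the two chains $u$ and $v$. Draw $u$ above $v$. There is one bounded face between each two consecutive letters of $w$, and no two bounded faces are adjacent. Theorem \ref{th:det} gives $N=\prod_i(x_{w_i}-x_{w_{i+1}})=1/\psi_w$, as required.
\end{proof}

\begin{Corol}\label{cor:glue}
\begin{enumerate}
\item Replacing an edge by a directed path does not change $N(G)$.
\item Let $G'$ be obtained by duplicating a vertex $y$ that is the origin of no edge, the copy $y'$ having its edges oriented in the same way. Write $N(G)=N(x_y)$ and $\Pi(\tau)=\prod_{\omega(e)=y}(x_{\alpha(e)}-\tau)$. Then
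$$N(G')=\frac{N(x_y)\Pi(x_{y'})-N(x_{y'})\Pi(x_y)}{x_y-x_{y'}} .$$
\item Weighted sums can be evaluated in polynomial time, at points with distinct coordinates, if the graph in which each weighted set is a clique has bounded treewidth.
\end{enumerate}
\end{Corol}

\begin{proof}
For (1), the path is replaced by a weight on its two ends. This weight is a multiple of the indicator of the edge, and the multiple accounts exactly for the change of denominator.

For (2), the vertex $y$ is replaced by the weight $1/(x_b-x_y)$ on its neighbours, where $b$ is the last of them. Now use
$$\frac1{(x_b-x_y)(x_b-x_{y'})}=\frac1{x_y-x_{y'}}\left(\frac1{x_b-x_y}-\frac1{x_b-x_{y'}}\right).$$

For (3), the sum is zero if the graph is disconnected. Otherwise, erase the vertices one at a time, in an elimination order of bounded width \cite{Bod}. Each new weight is a weighted sum over a part of the input, divided by some $\psi_w$, so it has polynomial bit size.
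\end{proof}

\section{One crossing}\label{s:cross}

Theorem \ref{th:det} shows that one more edge turns a determinant into a sum over the circuits separating two points. We now prove that this sum can detect percolation.

\subsection{The reduction}

\begin{Th}\label{th:cross}
Evaluating $N(G)$ for $G\in\CC$ is $\sP$-hard.
\end{Th}

We use the following theorem of Provan \cite{Pr}. Let $\Gamma$ be an undirected plane graph with two vertices $s,t$ on a common face, and keep each edge $e$ independently with a given rational probability $p_e$. Then it is $\sP$-hard to compute the probability that $s$ and $t$ are connected.

Add to $\Gamma$ an edge $e_0$ from $s$ to $t$ inside their common face. Only the block containing $e_0$ matters, so we may assume that $\Gamma+e_0$ is $2$-connected.

We encode percolation by loops, as in \cite{BKW}. Orient the medial graph of $\Gamma+e_0$ counterclockwise around each vertex of $\Gamma$. Let $D$ be its directed line graph. The vertices of $D$ are the corners of $\Gamma+e_0$. Each edge $e$ gives four arcs, forming a quadrilateral: two of them cross $e$, and two run alongside $e$. The digraph $D$ is plane and strongly connected, with out-degree $2$ and no loops or parallel arcs. Its faces are the quadrilaterals, together with one face for each vertex and each face of $\Gamma+e_0$.

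Let $G$ be the plane graph whose dual is $D$. The quadrilateral of $e_0$ is a vertex of degree $4$ of $G$, and $s,t$ are opposite neighbours of it. Hence $G+st$ has a drawing with one crossing.

For $e\ne e_0$, give the two arcs crossing $e$ the weights $1$ and $1-p_e$, and the two other arcs the weights $1$ and $-p_e$. Give the four arcs of $e_0$ the weight $1$. Let $M$ be the corresponding matrix with zero diagonal. Fix one arc $i\to j$ of the quadrilateral of $e_0$.

\begin{Lem}\label{lem:perc}
One has $\det M=0$ and $(\adj M)_{ji}=\pm1$. Up to a known sign, $\Theta_{st}(M)$ is the probability that $s$ and $t$ are not connected in $\Gamma$.
\end{Lem}

\begin{proof}
The determinant is the sum, over the covers of $D$ by vertex-disjoint circuits, of $\prod_\gamma(-c(\gamma))$. In each quadrilateral, a cover uses either both crossing arcs or both other arcs. So covers correspond to sets $F$ of edges of $\Gamma+e_0$, where $e\in F$ if the arcs alongside $e$ are used.

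The circuits of the cover are the boundary curves of the spanning subgraph $F$, each with its component on the left. Adding an edge to $F$ changes their number by $\pm1$. Hence the cover contributes $(-1)^{|V(\Gamma)|}\Pr(F)$ if $e_0\notin F$, and $-(-1)^{|V(\Gamma)|}\Pr(F\setminus e_0)$ if $e_0\in F$. The first two claims follow.

In $-\Theta_{st}(M)$, each cover is counted once for each of its circuits that has $s$ on the left and $t$ on the right. If $F$ connects $s$ and $t$, there is no such circuit. Otherwise $e_0\notin F$, and the curve $e_0$ meets exactly two circuits, once each. They bound the components of $s$ and of $t$, and exactly one of them has $s$ on its left.
\end{proof}

The matrix $M$ is not a Laplacian. The remaining task is to reach it from matrices that become Laplacians after rescaling.

\begin{proof}[Proof of Theorem \ref{th:cross}]
Let $n$ be the number of vertices of $D$ and $A_D$ its adjacency matrix. Put
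$$M_\tau=(1-\tau)M+\tau(3\,\mathrm{Id}-A_D).$$
The inverse of $M_1$ has positive entries, since $D$ is strongly connected and has out-degree $2$. So every entry of $\adj M_\tau$ is a non-zero polynomial in $\tau$.

Let $h$ be the column $i$ of $\adj M_\tau$, let $\ell$ be its row $j$, and let $d(\tau)=h_j=\ell_i$. For all but at most $2n^2$ values of $\tau$, no entry of $h$ or $\ell$ vanishes. For such a value, change the weight of the arc $i\to j$ by setting
$$\widetilde M_\tau=M_\tau-\frac{\det M_\tau}{d(\tau)}E_{ij},$$
where $E_{ij}$ is a matrix unit. Then $\widetilde M_\tau h=0$ and $\ell\widetilde M_\tau=0$.

The matrix $L=\operatorname{diag}(\ell)\,\widetilde M_\tau\operatorname{diag}(h)$ thus has zero row and column sums. It is the Laplacian of a circulation on $D$, which comes from a point $x$ that we can compute. Every term of $\Theta_{st}$ uses each row and each column once. By Theorem \ref{th:det},
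$$N(G+st)(x)=\Theta_{st}(L)=\Theta_{st}(\widetilde M_\tau)\prod_f\ell_fh_f .$$

Finally, $\Theta_{st}$ is affine in each matrix entry, so $d(\tau)\,\Theta_{st}(\widetilde M_\tau)$ is a polynomial in $\tau$ of degree less than $2n$. We obtain it by interpolation from $2n$ evaluations of $N(G+st)$. By Lemma \ref{lem:perc}, $d(0)=\pm1$ and $\widetilde M_0=M$. So its value at $0$ gives the required probability.
\end{proof}

\subsection{Volumes of root polytopes}
Call a connected poset \emph{graded} if there is a point $x$ with $X_e=1$ for every edge of its Hasse diagram $G$. Its \emph{root polytope} is the convex hull of the vectors $\varepsilon_{\alpha(e)}-\varepsilon_{\omega(e)}$, where $(\varepsilon_v)$ is the standard basis.

The normalized volume of this polytope is $N(G)(x)$. Indeed, $\Psi(G)$ is the Laplace transform of the cone over it \cite{BFLR}, and each simplex of a triangulation is unimodular and contributes $1$. For planar $G$ the volume is therefore a determinant.

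\begin{Corol}\label{cor:vol}
Computing the volume of the root polytope is $\sP$-hard for graded posets whose Hasse diagram belongs to $\CC$.
\end{Corol}

\begin{proof}
Let $G\in\CC$ be connected, with no circuit. By homogeneity, it is enough to evaluate $N(G)$ at integer points $x$. By the Chinese remainder theorem, it is enough to do this modulo polynomially many primes $p$ of polynomial magnitude.

Reduce $x$ modulo $p$, and add $2p(n-k)$ to the coordinate of the $k$-th vertex of some linear extension. Now all the $X_e$ are positive and polynomially bounded. Replace each edge $e$ by a directed path with $X_e$ edges. The result is the Hasse diagram of a graded poset, and it lies in $\CC$. By Corollary \ref{cor:glue}(1), the volume of its root polytope is congruent to $N(G)(x)$ modulo $p$.
\end{proof}

\section{Duplicated vertices}\label{s:twin}

A duplicated vertex turns a determinant into an average of two determinants. We show here that many such averages are hard, even when they are placed along one face or around one vertex.

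\begin{Th}\label{th:twin}
Evaluating $N(G)$ is $\sP$-hard for $G\in\Df$, and also for $G\in\Dv$.
\end{Th}

We first check that planar circulations can imitate arbitrary ones.

\begin{Lem}\label{lem:real}
Let $K$ be a rational matrix with zero row and column sums, indexed by points on the boundary of a disc. One can construct in polynomial time a strongly connected digraph drawn in the disc without crossings, and a circulation on it, with the following property. The principal submatrix of its Laplacian on the interior vertices is invertible, and the Schur complement on the boundary points is $K$.
\end{Lem}

\begin{proof}
For $f\ne g$ with $K_{fg}\ne0$, draw an arc $f\to g$ of weight $-K_{fg}$ in the disc, with crossings in general position. Add a circuit of weight $0$ along the boundary. This circulation has Laplacian $K$.

Subdivide the arcs just before and just after each crossing. Each crossing now involves two short arcs $a\to b$ and $a'\to b'$, with non-zero weights $c$ and $c'$. Choose $p\in\{1/2,1/3\}$ so that the numbers $u=c/(1-p)$ and $u'=c'/p$ have a non-zero sum $\sigma$. Replace the two arcs by a new vertex $o$ and six arcs:
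$$\begin{array}{c|cccccc}
\text{arc}&a\to o&a'\to o&o\to b&o\to b'&a\to b'&a'\to b\\ \hline
\text{weight}&u&u'&(1-p)\sigma&p\sigma&-pu&-(1-p)u'
\end{array}$$
They can be drawn without crossings, and the weights still form a circulation. Eliminating $o$, with pivot $\sigma$, restores the two short arcs. Eliminating the subdivision vertices, whose pivots are non-zero weights, restores $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:twin}]
Counting the matchings of a bipartite graph is $\sP$-hard \cite{Va}. Number its edges $1,\ldots,m$. Let $A_{ij}=1$ if the edges $i$ and $j$ have the same left end, and $A_{ij}=0$ otherwise. Define $A'$ in the same way with right ends. As in \cite{Gi}, the number of matchings is a sum of products of principal minors:
\begin{equation}\label{eq:match}
\sum_{I}\det A[I]\det A'[I]=2^{-m}\sum_{\eta\in\{\pm1\}^m}\det(A+\operatorname{diag}\eta)\det(A'+\operatorname{diag}\eta).
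\end{equation}

For $\Dv$, place points $r,p_1,q_1,r_1,\ldots,p_m,q_m,r_m$ in this order on the boundary of a disc. For $\Df$, omit the points $r_i$ and let $r_i$ denote $r$. Put
$$\xi'_i=\xi_{p_i}-\xi_{r_i},\qquad \xi''_i=\xi_{q_i}-\xi_{r_i},$$
and similarly for $\zeta$. Apply Lemma \ref{lem:real} to the matrix $K$ of the form
$$\sum_{i,j}A_{ij}\xi'_i\zeta'_j+\sum_{i,j}A'_{ij}\xi''_i\zeta''_j+\sum_i(\xi_{r_i}-\xi_r)(\zeta_{r_i}-\zeta_r).$$

Outside the disc, add for each $i$ a circuit $r_i\to p_i\to q_i\to r_i$ of weight $\eta_i$, bounding a triangular face $y_i$. Reflecting the picture if necessary, we may assume that $y_i$ is on the right of this circuit. Next to two sides of the triangle, namely $p_i\to q_i$ and $q_i\to r_i$, add parallel arcs of weight $0$ on the outside.

Let $G$ be the plane graph dual to the resulting digraph. Its vertices $y_i$ are pairwise non-adjacent, and each is the end of three edges with distinct origins. In the case of $\Df$, they all lie on the face $r$. In the case of $\Dv$, they are all adjacent to the vertex given by the unbounded region. So duplicating all the $y_i$ produces a graph $G'$ of the required family.

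The triangle $y_i$ adds $\eta_i(\xi'_i\zeta'_i-\xi'_i\zeta''_i+\xi''_i\zeta''_i)$ to the form of $K$. Set $\xi_r=\zeta_r=0$. In the primed variables, completed by the $\xi_{r_i},\zeta_{r_i}$ in the case of $\Dv$, the matrix is block triangular. Theorem \ref{th:det} gives
$$N(G)=\kappa\,\det(A+\operatorname{diag}\eta)\det(A'+\operatorname{diag}\eta),$$
where $\kappa\ne0$ is the determinant on the interior vertices. It is independent of $\eta$.

The three neighbours of $y_i$ have a common coordinate $t_i$, and $x_{y_i}=t_i-\eta_i$. Changing $\eta_i$ affects no other coordinate. Evaluate $N(G')$ at $x_{y_i}=t_i+1$ and $x_{y_i'}=t_i-1$. In Corollary \ref{cor:glue}(2) we have $\Pi(t_i\pm1)=\mp1$, so each duplication takes the average over $\eta_i=\pm1$. Therefore $N(G')$ is $\kappa$ times the number \eqref{eq:match}.
\end{proof}

With Lemma \ref{lem:equiv}, Theorems \ref{th:cross} and \ref{th:twin} prove the first part of Theorem \ref{th:main}.

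\section{The algorithm}\label{s:algo}

From now on, $\GG$ is a minor-closed class that omits a graph of $\CC$, a graph of $\Df$ and a graph of $\Dv$. \emph{Bounded} means bounded in terms of these three graphs. The point $x$ has distinct coordinates.

\subsection{Reduction to planar pieces}
Split the input graph along its cut vertices and its $2$-cuts. The pieces are edges, cycles or $3$-connected graphs, and they are minors of the input. Treat them from the leaves of the decomposition towards its root. By Proposition \ref{prop:glue}, everything hanging from a piece becomes a weight on one of its vertices or edges. So it suffices to compute weighted sums on a $3$-connected graph $G\in\GG$ with weights on its edges.

We use two theorems of Robertson and Seymour. Recall that the \emph{adhesion sets} of a tree decomposition are the intersections of adjacent bags. The \emph{torso} of a bag is the graph it induces, with its adhesion sets made into cliques.
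\begin{enumerate}
\item[(a)] If $G$ excludes a fixed graph of $\CC$ as a minor, then it has a tree decomposition with adhesion sets of size at most $3$, in which each torso is planar or has bounded treewidth \cite{RS93}. Such a decomposition can be found in polynomial time \cite{DHNRT}.
\item[(b)] Let $T$ be a set of three vertices of a $3$-connected graph. Either the graph is planar with $T$ on a face, or it has a $K_{2,3}$ minor in which each of the three branch sets of the larger side contains a vertex of $T$ \cite{RS9}.
\end{enumerate}

Since $G$ is $3$-connected, we may assume that every adhesion set has three vertices and that there are further vertices on both sides of it. Splitting planar torsos along separating triangles, we may assume that each of their adhesion sets bounds a face. Inserting bags of size $3$, we may assume that each planar torso of large treewidth meets each of its adhesion sets through a single edge of the tree. Assign each edge weight to one bag containing the edge.

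Root the tree and work upwards. At each bag we must compute the weight that Proposition \ref{prop:glue} puts on the adhesion set of its parent. This amounts to at most six weighted sums, one for each ordering of that set. If the torso has bounded treewidth, we use Corollary \ref{cor:glue}(3).

Otherwise the torso is planar and has at least four vertices. For each adhesion set $T$ leading to a child, consider the \emph{branch} at $T$, that is, the subgraph induced by the bags below it. Call it \emph{flat} if it can be drawn in a disc with $T$ on the boundary. Build a plane graph $H$ from the subgraph of $G$ induced by the bag, as follows.
\begin{itemize}
\item Draw each flat branch in its face, with its original edge weights.
\item For every other adhesion set $T$, including that of the parent, put a new vertex in the face $T$ and join it to $T$.
\end{itemize}
The new vertices are called \emph{centres}. Let $Y$ be the set of centres, and $T_y$ the neighbourhood of $y\in Y$. We must compute a weighted sum on $V(H)\setminus Y$, with known weights on the triples $T_y$ and on the edges of $H-Y$.

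\begin{Lem}\label{lem:H}
The graph $H$ has the following properties.
\begin{enumerate}
\item It is $2$-connected.
\item If at most two vertices separate a centre from some set of vertices, and neither that centre nor that set meets the separator, then the set has at most two elements.
\item Duplicating any centres other than that of the parent gives a graph of $\GG$.
\end{enumerate}
\end{Lem}

\begin{proof}
For an adhesion set $T$, each component of $G-T$ is adjacent to all of $T$. A path of $G$ through a replaced part can be rerouted through its centre. Now $G$ stays connected when we delete one vertex, or the interior of one replaced part. This proves (1).

For (2), suppose the set has three elements. A centre in the separator has at most one neighbour on one of the two sides. We can exchange it for that neighbour, which is not a centre, or drop it if there is none. After at most two such steps, the separator contains no centre and both sides are still non-empty. It is then a cut of size at most $2$ in $G$, which is impossible.

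For (3), a branch together with the triangle on $T$ is $3$-connected. If it is not flat, it contains by (b) a $K_{2,3}$ minor rooted at $T$. So the graph with duplicated centres is a minor of $G$.
\end{proof}

Property (3) forces the centres to lie in a thin part of $H$.

\begin{Prop}\label{prop:struct}
There is a bounded $k$ for which one can find in polynomial time a set $V_0\subset V(H)$ with the following properties. It contains the centres and their neighbours. Each component of $H-V_0$ has at most $k$ neighbours. Contracting each of these components to a vertex gives a graph of treewidth at most $k$.
\end{Prop}

The proof is given in Section \ref{s:struct}.

\subsection{A sum of determinants}
Expand the weighted sum over the orientations of the edges of $H-Y$ and over the orderings $w$ of each $T_y$. Represent $w$ by a chain of two edges, drawn by contracting the edge from $y$ to the middle letter of $w$. Each term is then a multiple of $\Psi$ of a connected plane graph with the same faces as $H$, and Theorem \ref{th:det} applies.

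The Laplacian of this graph is a sum of blocks. An edge oriented from $u$ to $v$ gives a block $L_{uv}$, supported on its two faces. An ordering $w$ of $T_y$ gives a block $L_{y,w}$, supported on the three faces around $y$.

The sum over orientations collapses. Let $\lambda$ and $\mu$ be the weights of the orientations $uv$ and $vu$. We may assume $\lambda\neq\mu$, by adding a parameter to one weight of every edge and interpolating. If $f,g$ are the faces along the edge, then
$$L_{uv}-L_{vu}=(x_u-x_v)(\varepsilon_f-\varepsilon_g)(\varepsilon_f-\varepsilon_g)^{\mathsf T}$$
has rank one. Determinants are affine in such a direction. Hence the two orientations together are equivalent to the scalar factor $(\lambda-\mu)/(x_u-x_v)$ and the single block
$$L_e=\frac{\lambda L_{uv}-\mu L_{vu}}{\lambda-\mu}.$$

Fix a face $r$, and introduce anticommuting variables $\chi_f,\bar\chi_f$ for the other faces, with $\chi_r=\bar\chi_r=0$. The Berezin integral, which extracts the top coefficient, satisfies $\int\exp(\bar\chi M\chi)=\det M^r$. So, up to a known scalar, our weighted sum equals
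\begin{equation}\label{eq:berezin}
\int\ \prod_{e\in E(H-Y)}\exp(\bar\chi L_e\chi)\ \prod_{y\in Y}\Big(\sum_w\lambda_{T_y}(w)\,\psi_w\exp(\bar\chi L_{y,w}\chi)\Big).
\end{equation}
All the factors are even, so they commute.

\subsection{Evaluation of the integral}
For a component $Z$ of $H-V_0$, let $E_Z$ be the set of edges with an end in $Z$. These sets are disjoint and contain no edge at a centre. Let $\partial Z$ be the set of faces incident both with an edge of $E_Z$ and with an edge outside $E_Z$.

\begin{Lem}\label{lem:bdry}
One has $|\partial Z|\le2k^2$.
\end{Lem}

\begin{proof}
A face of $\partial Z$ has a corner at some neighbour $u$ of $Z$, between an edge of $E_Z$ and an edge outside $E_Z$. The edges from $u$ to $Z$ divide the other edges at $u$ into sectors. By planarity, different non-empty sectors lead to different components of $H-Z-u$. By $2$-connectivity, each of these components contains a neighbour of $Z$. So there are at most $k$ non-empty sectors at $u$, and each gives two corners.
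\end{proof}

For each $Z$, multiply the factors of \eqref{eq:berezin} indexed by $E_Z$, and integrate over the faces that are incident only with edges of $E_Z$. The result is an even element in the variables of $\partial Z$. It has a bounded number of coefficients. Each is, up to sign, a minor of $\sum_{e\in E_Z}L_e$, and so can be computed in polynomial time.

Contract a spanning tree of each $Z$ in $H$, keeping loops and parallel edges, and subdivide every edge twice. The resulting plane graph $Q$ has bounded treewidth and the same faces as $H$. Each remaining factor of the integral depends on a bounded set of faces, all incident with one vertex of $Q$. This vertex is a contracted component, a centre or a subdivision vertex, and we may use different vertices for different factors.

The vertex--face incidence graph of $Q$ also has bounded treewidth. Indeed, it is the dual of the medial graph. The medial graph is $4$-regular and its carving-width is twice the branch-width of $Q$ \cite{ST}, while planar duality changes treewidth by at most one \cite{BMT}.

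Take a tree decomposition of bounded width of this incidence graph. In each bag, replace every vertex of $Q$ by the faces of its factor, or by nothing if it has no factor. We obtain a tree decomposition of bounded width on the faces, in which the variables of each factor lie in one bag. We can now integrate the faces one at a time from the leaves, storing a bounded number of coefficients at each step.

Every number stored is a coefficient of a partial integral of \eqref{eq:berezin}, or a weighted sum over a part of the input divided by some $\psi_w$. So all numbers have polynomial bit size. This proves the second part of Theorem \ref{th:main}, subject to Proposition \ref{prop:struct}.

\section{Proof of the structural proposition}\label{s:struct}

The idea is the following. If many centres are well connected to a large grid, they can be arranged along a face or around a vertex, and this contradicts Lemma \ref{lem:H}(3). If not, small separators isolate them. A similar use of tangles relative to a set of vertices appears in \cite{HLMR}.

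\subsection{Tangles and frames}
A \emph{separation} of $H$ is a pair $(A,B)$ of vertex sets that cover $V(H)$, with no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$. We write $(A,B)\le(A',B')$ if $A\subset A'$ and $B\supset B'$. The orders of the meet and the join of two separations have the same sum as their own orders.

A \emph{tangle} $\TT$ of order $\theta$ contains one of $(A,B)$ and $(B,A)$ for each separation of order less than $\theta$, in such a way that no three of the subgraphs $H[A]$ cover $H$. It contains every separation of order less than $\theta$ that lies below one of its members or is the join of two of them.

For $U\subset V(H)$, let $\rk U$ be the least order of a member $(A,B)$ of $\TT$ with $U\subset A$, or $\theta$ if there is none. This is the rank function of a matroid \cite{RS10}. If $\rk U<\theta/2$, then the separations achieving this minimum have a greatest element, by the identity on orders. For the same reason, this element increases with $U$. We call it the \emph{closure} of $U$.

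\begin{Th}[Marx, Seymour and Wollan \cite{MSW}]\label{th:msw}
For $1\le j\le g$ there is a number $\theta$ with the following property. Let $\TT$ be a tangle of order at least $\theta$, and let $U$ be a set with $|U|=\rk U=j$. Then there is a $g\times g$ grid minor in which the first $j$ branch sets of the first column each contain a vertex of $U$. Moreover, if $(A,B)\in\TT$ and $A$ contains all the branch sets of a row, then $(A,B)$ has order at least $g$.
\end{Th}

A \emph{frame} is a disc together with stars with three leaves, drawn outside the disc without crossings. The leaves, called \emph{feet}, lie on its boundary. The frame is \emph{serial} if all feet are distinct and those of each star are consecutive. It is a \emph{fan} if one foot is common to all stars, and the two other feet of each star are consecutive and belong to no other star. A \emph{filling} is a graph drawn in the disc without crossings, having the feet among its vertices.

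We use the standard fact that any fixed filling is a minor of a large enough grid, with its feet at any prescribed vertices of one side of the grid in the same cyclic order.

\begin{Lem}\label{lem:frame}
Every graph of $\Df$ is a minor of a filled serial frame with all centres duplicated. The same holds for $\Dv$ and fans.
\end{Lem}

\begin{proof}
For $\Df$, subdivide the three edges at each vertex that is to be duplicated. Remove from the sphere a neighbourhood of a tree joining these vertices to a point of their common face. What remains is a disc, and the subdivision vertices serve as feet.

For $\Dv$, let $u$ be the common neighbour. Subdivide the two edges not leading to $u$ at each vertex that is to be duplicated. Replace every other edge $uv$ at $u$ by a star whose feet are $u$ and two new vertices, one of them joined to $v$. The stars form a tree. Remove a neighbourhood of this tree, and move $u$ to the boundary between two consecutive stars.
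\end{proof}

\subsection{Excluding a large tangle}
Let $R=\bigcup_{y\in Y}T_y$.

\begin{Lem}\label{lem:tangle}
There is a bounded $\theta$ such that no tangle of order $\theta$ in $H$ satisfies $\rk R=\theta$.
\end{Lem}

\begin{proof}
Choose constants $m_3,m_2,m_1,g,\theta$ in this order. Each is taken large enough in terms of the previous ones and of the omitted graphs. Suppose that $\rk R=\theta$.

\smallskip
\emph{Step 1: independent triples.}
Starting from the empty set, add triples $T_y$ that increase the rank by $3$, until we have $m_3$ of them or none is left. In the second case, every further triple increases the rank by at most $2$. We then add triples that increase it by $2$, until we have $m_2$ of them or none is left. If this also fails, we can add $m_1$ triples that increase it by $1$, because $\rk R=\theta$.

We obtain $d\in\{1,2,3\}$, a set $F$, and $m_d$ centres $y_i$ with triples $T_i$. Here $F$ is the union of the triples from the earlier phases, and is empty if $d=3$. By submodularity, every set $J$ of indices satisfies
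$$\rk\Big(F\cup\bigcup_{i\in J}T_i\Big)=\rk F+d\,|J| .$$
The number $m_d$ is large compared with $\rk F$. If the centre of the parent is among the $y_i$, we discard it.

\smallskip
\emph{Step 2: uncrossing.}
Let $(A,B)$ be the closure of $F$, and let $(A_i,B_i)$ be the closure of $F\cup T_i$. Put $W=A\cap B$. For $i\ne j$, the join of $(A_i,B_i)$ and $(A_j,B_j)$ has order at least $|W|+2d$. So their meet has order at most $|W|$, and it equals $(A,B)$ by maximality. Thus
$$A_i\cap A_j=A\quad\text{and}\quad B_i\cup B_j=B.$$
Each vertex of $W$ therefore lies in $B_i$ for all indices but at most one. After discarding at most $|W|$ indices, we have $A_i\cap B_i=W\sqcup W_i$, where $W_i\subset A_i\setminus A$ has $d$ elements. The sets $A_i\setminus A$ are pairwise disjoint.

Let $(A^*,B^*)$ be the join of the remaining $(A_i,B_i)$. Its separator is contained in $U=W\cup\bigcup_iW_i$. By Step 1 its order is at least $|U|$, so the separator is $U$. Moreover $\rk U=|U|$. Otherwise, joining $(A^*,B^*)$ with a separation of order $\rk U$ having $U$ on its small side would contradict Step 1.

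\smallskip
\emph{Step 3: three paths from each centre.}
All neighbours of $y_i$ lie in $A_i$. So $y_i\in A_i\setminus B_i$, by maximality of the closure. Let $K_i$ be the component of $H[A_i\setminus B_i]$ that contains $y_i$.

The set $K_i$ has a neighbour in $W_i$. Otherwise all its neighbours would lie in $W$, and maximality of $(A,B)$ would give $T_i\subset A$. Since $K_i$ avoids $W$, it follows that $K_i\subset A_i\setminus A$. In particular the $K_i$ are pairwise disjoint.

The set $B_i\setminus A_i$ has at least five vertices, because $\theta$ is large. By Menger's theorem and Lemma \ref{lem:H}(2), there are three paths from $y_i$ to $W\cup W_i$ that meet only at $y_i$ and have their interior vertices in $K_i$.

\smallskip
\emph{Step 4: the grid.}
Apply Theorem \ref{th:msw} to $U$. The branch sets that avoid $U$ have a connected union, which contains a whole row. So they lie in $B^*\setminus A^*$. Each of the other branch sets contains exactly one vertex of $U$, and it stays connected when intersected with $B^*$. Merge these with their neighbours in the second column, and delete the rest of the first column. We obtain a large grid minor in $H[B^*]$, with the vertices of $U$ at distinct positions on one side. It is disjoint from all the $K_i$.

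No three of the $K_i$ are adjacent to the same two vertices $w,w'$ of $W$. Otherwise these three sets on one hand, and $w$, $w'$ and the rest of the grid on the other, would give a $K_{3,3}$ minor of the planar graph $H$. After discarding at most $|W|^2$ indices, each $K_i$ therefore has at most one neighbour in $W$. By Step 3, this excludes $d=1$.

Contract each of the paths of Step 3, except for its vertex $y_i$, onto its end. We obtain a minor of $H$ consisting of the grid and of stars with centres $y_i$. This minor is planar, so the stars lie in the outer face of the grid and do not cross. Duplicating the $y_i$ in $H$ duplicates them in this minor.

\smallskip
\emph{Step 5: the frame.}
If $d=2$, the feet of $y_i$ are the two vertices of $W_i$ and one vertex of $W$. Many stars share this last foot, and they form a fan.

If $d=3$, the feet of $y_i$ are the vertices of $W_i$. Any two of the intervals that these triples span along the side of the grid are disjoint or nested. If many are pairwise disjoint, we have a serial frame. If not, many form a nested chain. Up to reflection, many stars of this chain then have two feet to the left of all the inner stars and one foot to their right. Include in the filling a path through these right feet, and contract it. This gives a fan.

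In every case the grid provides any filling of bounded size. By Lemmas \ref{lem:frame} and \ref{lem:H}(3), the class $\GG$ contains the omitted graph of $\Df$ or that of $\Dv$. This is a contradiction.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition \ref{prop:struct}]
Let $q=3\theta$. We claim that for every set $U$ of at most $2q+1$ vertices, there is a set $U'$ of at most $q$ vertices such that each component of $H-U'$ meeting $R$ contains at most $q$ vertices of $U$.

Suppose not. Then for every such $U'$, a unique component of $H-U'$ contains more than $q$ vertices of $U$, and this component meets $R$. Orient each separation of order less than $\theta$ so that the component associated with $A\cap B$ lies in $B$. For any three separations, the component associated with the union of their separators avoids all three sets $A$. So this orientation is a tangle. None of its sets $A$ contains $R$, which contradicts Lemma \ref{lem:tangle}. The claim follows, and $U'$ can be found by exhaustive search in polynomial time.

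We now build $V_0$, starting from the empty set, together with a tree decomposition of $H[V_0]$ with bags of size at most $3q+1$. We maintain two conditions. The neighbourhood of each component of $H-V_0$ lies in a bag, and it has at most $2q$ vertices if the component meets $R$.

While some component $Z$ meets $R$, choose $z\in Z$. Let $U$ consist of $z$ and the neighbours of $Z$, and let $U'$ be given by the claim. Add $z$ and $U'\cap Z$ to $V_0$. Attach the new bag $U\cup(U'\cap Z)$ to a bag containing the neighbours of $Z$. This bag contains the neighbourhood of every new component. A new component that meets $R$ lies in a component of $H-U'$ that meets $R$. So it has at most $q$ neighbours in $U'$ and at most $q$ other neighbours, and both conditions are preserved.

At the end, $R\subset V_0$. For each contracted component, add a bag consisting of that component and its neighbours. This gives a tree decomposition of width at most $3q+1$. The centres outside $V_0$ are components with a single vertex, so we may add them to $V_0$. The proposition holds with $k=3q+1$.
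\end{proof}

This completes the proof of Theorem \ref{th:main}.

\end{document}
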